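# Kumar's smoothness criterion from the two charts of $\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Kumar's nil Hecke criteria for smoothness and rational smoothness of Schubert varieties, for every Kac–Moody group. The nil Hecke recursion comes from the identity $R[t]+R[t^{-1}]=R[t,t^{-1}]$, applied to Hilbert series. We use no Demazure character formula, normality or Cohen–Macaulayness of Schubert varieties, resolution of singularities, equivariant cohomology or Chow theory, or Kazhdan–Lusztig theory.

## 1. The theorem

Let $G$ be the complex Kac–Moody group of an arbitrary generalized Cartan matrix, for example a simply connected semisimple group. Let $T\subset B$ be the standard torus and Borel subgroup, and $W$ the Weyl group. All roots below are real. Write $r_\beta$ and $U_\beta$ for the reflection and root subgroup of a root $\beta$. Put
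$$p_v=vB\in G/B,\qquad C_v=Bp_v,\qquad X_w=\overline{C_w}.$$

In the nil Hecke ring, a simple reflection $s$ with simple root $\alpha$ gives the element $x_s=\alpha^{-1}(\delta_s-\delta_e)$. The product of these along a reduced word for $w$ is $x_w=\sum_v c(w,v)\delta_v$. Equivalently, $c(e,e)=1$, $c(e,v)=0$ for $v\ne e$, and
$$c(ws,v)=-\frac{c(w,v)+c(w,vs)}{v\alpha}\qquad(w<ws).\tag{1}$$
Thus $c(w,v)$ is a homogeneous rational function of degree $-\ell(w)$. It is denoted $c_{w^{-1},v^{-1}}$ in [K1]. For $v\le w$, put
$$S(w,v)=\{\beta>0: r_\beta v\le w\},\qquad \kappa(w,v)=(-1)^{\ell(w)-\ell(v)}\prod_{\beta\in S(w,v)}\beta^{-1}.$$
This set is denoted $S(w^{-1},v^{-1})$ in [K1].

An $n$-dimensional variety $Y$ is *rationally smooth* if $H^*(Y,Y\setminus y;\mathbb Q)\cong H^*(\mathbb C^n,\mathbb C^n\setminus0;\mathbb Q)$ for all $y\in Y$. A point is rationally smooth if it has a rationally smooth Zariski neighbourhood.

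**Theorem** (Kumar [K1, Theorems 5.5 and 8.9]). *Let $v\le w$.*

(a) *$X_w$ is rationally smooth at $p_v$ if and only if $c(w,u)$ is a constant multiple of $\kappa(w,u)$ for every $u$ with $v\le u\le w$.*

(b) *$X_w$ is smooth at $p_v$ if and only if $c(w,v)=\kappa(w,v)$.*

Part (b) is the main result of [K1]. We prove it in §§3–4, and part (a) in §5.

### Earlier proofs

The known proofs of (b) have two steps. The first identifies $c(w,v)$ with the leading term of the character of a local coordinate ring. This identification is due to Rossmann [R] in finite type. The second step reads smoothness from that leading term.

Kumar uses the Demazure character formula for the first step. For the second he uses Cohen–Macaulayness and the Carrell–Peterson theorem [C].

The simplest proof I know is Brion's [B1, B2]; see [AF] for a textbook treatment and Arabia [A] for a related approach. Brion's second step is a short argument with a finite map. His first step needs equivariant Chow groups, their localization theorem, the behaviour of equivariant multiplicities under proper maps, and Bott–Samelson resolutions. In finite type, Knutson [Kn] computes the local characters without resolutions, but must prove that certain degenerations are reduced.

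Part (a) rests on the Carrell–Peterson theorem, together with the first step or with work of Dyer [D]. That theorem is proved with Kazhdan–Lusztig polynomials in [C], and with equivariant cohomology in [A, B3].

### What is new

1. The first step is reduced to two short lemmas on graded rings and an induction on $\ell(w)$ (§3). Their only substantial inputs are the rationality of Hilbert series and the finiteness of normalization.
2. The Carrell–Peterson theorem is proved with ordinary homology. The key vanishing statement follows from duality and a dimension count (§5, Step 2).

The second step (§4) is Brion's argument, with the functions chosen by Kumar. I include it in full.

## 2. Background

Let $\Lambda$ be the character lattice of $T$, and put $\mathfrak h_{\mathbb R}=\operatorname{Hom}(\Lambda,\mathbb R)$. A function $f$ on a $T$-variety has *degree* $\lambda\in\Lambda$ if $f(\tau y)=e^\lambda(\tau)f(y)$ for all $\tau\in T$.

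A *cone* is an irreducible affine $T$-variety $Y$ with a point $o$ and a cocharacter $\nu$ such that $\lim_{a\to0}\nu(a)y=o$ for all $y\in Y$. All degrees occurring in the maximal ideal of $o$ are then positive on $\nu$. Every nonempty closed $T$-stable subset of $Y$ contains $o$.

We use the following standard facts about the Bruhat decomposition. See [K2, Chapters VI–VII] for the Kac–Moody case, where $X_w$ carries its stable variety structure, as in [K1].

**(F1) Cells.** $X_w=\bigsqcup_{u\le w}C_u$ is an irreducible projective variety of dimension $\ell(w)$. The cell $C_u$ is $T$-isomorphic to a representation whose weights are the $\ell(u)$ roots $\beta>0$ with $r_\beta u<u$. These are pairwise non-proportional, and the coordinate axes are the $U_\beta p_u$. The closure of such an axis is a projective line with fixed points $p_u$ and $p_{r_\beta u}$, and with affine charts $U_\beta p_u$ and $U_{-\beta}p_{r_\beta u}$.

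**(F2) Charts.** Let $\Omega_v=vU^-B/B$ be the translated big cell, which is open. Then $Y_{w,v}=X_w\cap\Omega_v$ is empty unless $v\le w$, in which case it is a cone with vertex $p_v$. One can take any $\nu$ that is negative on $v\alpha$ for all simple roots $\alpha$.

**(F3) The $\mathbb P^1$-bundle.** Let $s=r_\alpha$ be simple, and let $\pi:G/B\to G/P_s$ be the projection for the corresponding minimal parabolic subgroup. There is a $T$-equivariant trivialization
$$\pi^{-1}\pi(\Omega_v)\cong\pi(\Omega_v)\times\mathbb P^1$$
whose fibre coordinate $z$ has degree $-v\alpha$, with $\Omega_v=\{z\ne\infty\}$ and $\Omega_{vs}=\{z\ne0\}$. It comes from factoring $U_{-\alpha}$ off the right of $U^-$. If $w<ws$, then $X_{ws}=\pi^{-1}\pi(X_w)$, and $X_w\to\pi(X_w)$ is birational.

**(F4) Slices** (needed only for (a); see also [KL, Lemma A.4]). For $v\le w$, put $N=X_w\cap B^-p_v$. There is a $T$-isomorphism $C_v\times N\cong Y_{w,v}$ that restricts to the inclusions on $C_v\times\{p_v\}$ and $\{p_v\}\times N$.

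## 3. The nil Hecke recursion from Hilbert series

Call a $\Lambda$-graded $\mathbb C$-algebra $R$ *positive* if it is a domain generated by finitely many homogeneous elements whose degrees $\lambda_i$ are all positive at some $\xi\in\mathfrak h_{\mathbb R}$. A finitely generated graded $R$-module $M$ has a formal Hilbert series
$$H_M=\sum_\lambda(\dim M_\lambda)\,e^{-\lambda}.$$
By the Hilbert–Serre theorem [MS, Chapter 8], $H_M\prod_i(1-e^{-\lambda_i})$ is a Laurent polynomial. So $H_M$ determines a rational function $h_M$. The series converges to $h_M$ on the open set of $\xi$ where all $\lambda_i(\xi)>0$.

We expand such rational functions by substituting $e^\lambda\mapsto\sum_k\varepsilon^k\lambda^k/k!$. They become Laurent series in $\varepsilon$ whose coefficients are rational functions on $\mathfrak h_{\mathbb R}$.

**Lemma 1.** *Let $R$ be positive, and let $M$ be a finitely generated torsion-free graded $R$-module of rank $d\ge1$. Then $h_M=(d+O(\varepsilon))\,h_R$.*

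*Proof.* A maximal independent set of homogeneous elements spans a free submodule $F$ of rank $d$. There is a nonzero homogeneous $q\in R$ with $qM\subset F\subset M$. Hence, on the open set of convergence,
$$e^{-\deg q}\,h_M\le h_F\le h_M.$$
Evaluate at $\varepsilon\xi$ and let $\varepsilon\to0^+$. Since $h_F/h_R$ is a sum of $d$ exponentials, we get $(h_M/h_R)(\varepsilon\xi)\to d$. This holds for an open set of $\xi$, so the leading term of the Laurent series $h_M/h_R$ is the constant $d$. ∎

**Lemma 2 (two charts).** *Let $R$ be positive, and let $t$ be a quotient of nonzero homogeneous elements of $R$, of degree $\gamma\neq0$. Suppose that $R[t]$ and $R[t^{-1}]$ are positive, for possibly different $\xi$. Then $M=R[t]\cap R[t^{-1}]$ is a finite $R$-module of rank one, and*
$$h_{R[t]}+h_{R[t^{-1}]}=h_M=(1+O(\varepsilon))\,h_R.$$

*Proof.* Let $b\in M$. For some $k$, we can write $b$ as a polynomial of degree at most $k$ over $R$, both in $t$ and in $t^{-1}$. Multiplication by $b$ then preserves $\sum_{|i|\le k}Rt^i$: use the first expression for $i\le0$ and the second for $i>0$. So $b$ is integral over $R$. Thus $M$ lies between $R$ and its normalization, which is a finite $R$-module [E, Corollary 13.13]. Hence $M$ is finite of rank one.

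Since $R[t]+R[t^{-1}]=R[t,t^{-1}]$, the graded pieces of the last ring are finite-dimensional, and
$$H_{R[t]}+H_{R[t^{-1}]}-H_M=H_{R[t,t^{-1}]}.$$
Multiplication by $t$ is bijective on $R[t,t^{-1}]$, so $1-e^{-\gamma}$ annihilates the right side. Multiply the identity by $1-e^{-\gamma}$ and by the Hilbert–Serre denominators of the three series on the left. The result is an identity of Laurent polynomials, which gives $h_{R[t]}+h_{R[t^{-1}]}-h_M=0$. Now apply Lemma 1. ∎

The integrality argument is classical. Discarding a series annihilated by $1-e^{-\gamma}$ is familiar from proofs of Brion's formula for lattice polytopes, such as [I].

Let $h(w,v)$ be the rational function $h_{\mathbb C[Y_{w,v}]}$, or $0$ if $Y_{w,v}$ is empty.

**Proposition 3.** *For all $v,w\in W$,*
$$h(w,v)=\varepsilon^{-\ell(w)}\bigl(c(w,v)+O(\varepsilon)\bigr).$$

*Proof.* This is clear for $w=e$. Assume it for $w$ and all $v$, and let $ws>w$. Put $V=\pi(X_w)\cap\pi(\Omega_v)$. By (F3),
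$$Y_{ws,v}=V\times\mathbb A^1,\qquad Z:=Y_{w,v}\cup Y_{w,vs}=X_w\cap(V\times\mathbb P^1).$$
We claim that
$$h(ws,v)=(1+O(\varepsilon))\,\frac{h(w,v)+h(w,vs)}{1-e^{v\alpha}}.\tag{2}$$
If $V$ is empty, all three terms vanish. Otherwise $V\cong V\times\{0\}$ is a cone. Put $R=\mathbb C[V]$, so that $h(ws,v)=h_R/(1-e^{v\alpha})$. The variety $Z$ is closed in $V\times\mathbb P^1$. It is also open in $X_w$, hence irreducible and birational to $V$.

If $z$ is identically $0$ or identically $\infty$ on $Z$, then one of $Y_{w,v}$ and $Y_{w,vs}$ is isomorphic to $V$, and the other is empty. So (2) holds.

Otherwise $t=z|_Z$ is a nonzero element of $\operatorname{Frac}R$ of degree $-v\alpha$. Its ideal of denominators is $T$-stable, so $t$ is a quotient of homogeneous elements. The two charts of $Z$ are closed in $\operatorname{Spec}R[z]$ and $\operatorname{Spec}R[z^{-1}]$, so
$$\mathbb C[Y_{w,v}]=R[t],\qquad \mathbb C[Y_{w,vs}]=R[t^{-1}].$$
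Both rings are positive by (F2), and Lemma 2 gives (2).

Finally, $1-e^{v\alpha}=-\varepsilon\,v\alpha+O(\varepsilon^2)$. Comparing (2) with (1) completes the induction. ∎

## 4. Smoothness

A *$T$-curve* is a closed irreducible $T$-stable curve. Call a cone *good* if it has finitely many $T$-curves $L_1,\dots,L_m$, each $L_i$ is $T$-isomorphic to a one-dimensional representation of some weight $\gamma_i$, and the $\gamma_i$ are pairwise non-proportional.

**Lemma 4** (after Brion). *Let $Y$ be a good cone of dimension $n$, and put $A=\mathbb C[Y]$. Lift the coordinate of $L_i$ to an element $f_i\in A$ of degree $\gamma_i$, and put $A'=\mathbb C[f_1,\dots,f_m]\subset A$.*

1. *$A$ is a finite $A'$-module. In particular, $m\ge n$.*
2. *If $m=n$, then $h_A=\varepsilon^{-n}\bigl(d/(\gamma_1\cdots\gamma_n)+O(\varepsilon)\bigr)$, where $d$ is the rank of $A$ over $A'$.*
3. *$Y$ is smooth at $o$ if and only if $m=n$ and $d=1$.*

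*Proof.* Let $\mathfrak m\subset A$ be the maximal ideal of $o$.

(1) Suppose that the common zero set of the $f_i$ has a component of positive dimension. This component is $T$-stable and contains $o$. Cutting repeatedly by homogeneous elements of $\mathfrak m$ and taking components, we find a $T$-curve inside it. This is impossible, because $f_i$ is nonzero on $L_i$. So $A/(f_1,\dots,f_m)$ is finite-dimensional, and the graded Nakayama lemma gives (1).

(2) If $m=n$, the $f_i$ are algebraically independent by (1). Thus $h_{A'}=\prod_i(1-e^{-\gamma_i})^{-1}$, and Lemma 1 applies.

(3) Suppose that $m=n$ and $d=1$. Then $A$ is integral over the polynomial ring $A'$ and lies in its fraction field. So $A=A'$, and $Y$ is smooth.

Conversely, suppose that $\dim\mathfrak m/\mathfrak m^2=n$. Each $f_i$ is nonzero in $\mathfrak m/\mathfrak m^2$, as one sees by restricting to $L_i$. Their degrees are distinct, so their classes are independent. Since $m\ge n$, these classes form a basis. Therefore $m=n$ and the $f_i$ generate the graded algebra $A$, so $d=1$. ∎

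**Lemma 5** (cf. [C]). *For $v\le w$, the cone $Y_{w,v}$ is good. Its $T$-curves are the lines $U_{\gamma_\beta}p_v$ for $\beta\in S(w,v)$. Here $\gamma_\beta=\beta$ if $r_\beta v<v$, and $\gamma_\beta=-\beta$ otherwise.*

*Proof.* A $T$-curve is the closure of a one-dimensional orbit, and this orbit lies in some cell $C_u$. The weights of $C_u$ are pairwise non-proportional, so the orbit is a punctured coordinate axis. Its closure in $X_w$ has fixed points $p_u$ and $p_{r_\beta u}$ for some $\beta>0$. One of these is $p_v$, so the other is $p_{r_\beta v}$, and $\beta\in S(w,v)$.

Conversely, let $\beta\in S(w,v)$, and let $u$ be the larger of $v$ and $r_\beta v$. The projective line $\overline{U_\beta p_u}$ lies in $X_w$. By (F1) it meets $\Omega_v$ in $U_{\gamma_\beta}p_v$, a line of weight $\gamma_\beta$. ∎

Exactly $\ell(v)$ elements of $S(w,v)$ have $\gamma_\beta=\beta$. So if $|S(w,v)|=\ell(w)$, then $\prod_\beta\gamma_\beta^{-1}=\kappa(w,v)$. Proposition 3 and Lemma 4(2) now give
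$$|S(w,v)|=\ell(w)\quad\Longrightarrow\quad c(w,v)=d\,\kappa(w,v),\tag{3}$$
where $d$ is the rank in Lemma 4 for the cone $Y_{w,v}$.

**Proof of Theorem (b).** If $p_v$ is a smooth point, then $|S(w,v)|=\ell(w)$ and $d=1$ by Lemma 4(3). So $c(w,v)=\kappa(w,v)$ by (3).

Conversely, suppose that $c(w,v)=\kappa(w,v)$. Comparing degrees gives $|S(w,v)|=\ell(w)$. Then (3) gives $d=1$, and $p_v$ is smooth by Lemma 4(3). ∎

## 5. Rational smoothness

We first show that, for $v\le w$,
$$c(w,v)\in\mathbb C\,\kappa(w,v)\iff|S(w,v)|=\ell(w).\tag{4}$$
By (3) and comparison of degrees, it suffices to show that $c(w,v)\neq0$. By Lemma 4(1), some $\ell(w)$ of the $f_i$ are algebraically independent. Taking the product over these, we have $h(w,v)\ge\prod(1-e^{-\gamma_i})^{-1}$ on the open set of convergence. Proposition 3 then gives $c(w,v)\ge\prod\gamma_i^{-1}>0$ at a generic point of that set. This proves (4).

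Part (a) now follows from the Carrell–Peterson theorem, as in [K1]. We prove that theorem too.

All homology and cohomology has rational coefficients. Besides the Gysin sequence and transfer for finite groups, we use three standard facts about a complex projective variety $P$ and a closed algebraic subset $Q$.

- The pair $(P,Q)$ can be triangulated. So $Q$ has arbitrarily small neighbourhoods that deformation retract onto it, and $Q$ has no homology or cohomology above degree $2\dim Q$.
- If $P$ is irreducible and rationally smooth, it is an oriented rational homology manifold, and $H_i(P,P\setminus Q)\cong H^{2\dim P-i}(Q)$ [Bre, §V.9].
- If $T$ acts on $P$, then $\chi(P)=\chi(P^T)$ [BB].

**Lemma 6.** *Let $Y$ be a good cone of dimension $n$ with $m$ $T$-curves. Suppose that $\dot Y=Y\setminus o$ is rationally smooth. Then $Y$ is rationally smooth if and only if $m=n$.*

*Proof.* We may assume $n\ge1$. As in [B3], consider the projective variety $P=\dot Y/\nu(\mathbb C^*)$, of dimension $n-1$. Its $T$-fixed points correspond to the $T$-curves of $Y$, so $\chi(P)=m$.

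*Step 1: reduction to $P$.* Grade $\mathbb C[Y]$ by $\nu$, and choose $r$ so that its $r$-th Veronese subring is generated by the elements of degree $r$. Let the group $\mu_r$ of $r$-th roots of unity act through $\nu$. Then $Y/\mu_r$ is the affine cone over a projective embedding of $P$. So $\dot Y/\mu_r\to P$ is a $\mathbb C^*$-bundle whose Euler class is, up to sign, the hyperplane class $\eta$. The classes $1,\eta,\dots,\eta^{n-1}$ are nonzero.

The local cohomology of $\dot Y/\mu_r$ at a point consists of the stabilizer invariants in the local cohomology of $\dot Y$. Automorphisms preserve the complex orientation, so $\dot Y/\mu_r$ is rationally smooth. Hence so is $P$. Also $H^*(\dot Y/\mu_r)=H^*(\dot Y)$, because $\mu_r$ acts through a connected group. We obtain a Gysin sequence
$$\cdots\to H^{i-2}(P)\xrightarrow{\ \eta\ }H^i(P)\to H^i(\dot Y)\to H^{i-1}(P)\to\cdots.$$

Since $Y$ is contractible, it is rationally smooth if and only if $\dot Y$ has the cohomology of $S^{2n-1}$. By the sequence, this holds if and only if $1,\eta,\dots,\eta^{n-1}$ is a basis of $H^*(P)$. In that case $m=\chi(P)=n$. Conversely, if $m=n$, these classes form a basis provided that $P$ has no odd homology.

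*Step 2: if $m=n$, then $P$ has no odd homology.* Choose positive powers $g_i$ of the $f_i$ that all have the same $\nu$-degree. By Lemma 4(1), they define a finite morphism $P\to\mathbb P^{n-1}$.

The degrees of the $g_i$ in $\Lambda$ are distinct. So there is a cocharacter $\sigma$ for which the integers $\langle\deg g_i,\sigma\rangle$ are distinct. Number the $g_i$ so that these integers increase. For $1\le k\le n-1$, define disjoint closed subsets of $P$ by
$$P_-=\{g_{k+1}=\dots=g_n=0\},\qquad P_+=\{g_1=\dots=g_k=0\}.$$
By finiteness, $\dim P_-\le k-1$ and $\dim P_+\le n-k-1$.

On $P\setminus P_+$, consider the function
$$\varphi=\sum_{i>k}|g_i|^2\Big/\sum_{i\le k}|g_i|^2 .$$
It satisfies $\varphi(\sigma(a)x)\le a^2\varphi(x)$ for $0<a\le1$. The compact sets $\{\varphi\le\delta\}$ shrink to $P_-$ as $\delta\to0$. Hence $\sigma(a)$, as $a\to0$, pushes any cycle in $P\setminus P_+$ into a neighbourhood that deformation retracts onto $P_-$. Since $2k-1>2\dim P_-$, this gives
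$$H_{2k-1}(P\setminus P_+)=0.$$
By duality and the bound on $\dim P_+$,
$$H_{2k-1}(P,P\setminus P_+)\cong H^{2(n-k)-1}(P_+)=0.$$
The exact sequence of the pair gives $H_{2k-1}(P)=0$. As $k$ varies, this covers all odd degrees up to $2\dim P$. ∎

**Proof of Theorem (a).** The rationally smooth locus of $X_w$ is open and $B$-stable. So if it contains $p_v$, it contains $Y_{w,v}$ and every cell $C_u$ with $v\le u\le w$. By (4) and descending induction on $v$, it therefore suffices to prove the following statement.

> Suppose that $p_u$ is rationally smooth for all $u$ with $v<u\le w$. Then $p_v$ is rationally smooth if and only if $|S(w,v)|=\ell(w)$.

Write $Y_{w,v}\cong C_v\times N$ as in (F4). Then $p_v$ is rationally smooth in $X_w$ if and only if $N$ is rationally smooth. By (F2), every point of $Y_{w,v}\setminus C_v$ lies in a cell $C_u$ with $u>v$. So $N\setminus p_v$ is rationally smooth.

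Each $T$-curve of $Y_{w,v}$ lies in one of the two factors. Otherwise its two projections would be distinct $T$-curves with proportional weights, contrary to Lemma 5. The factor $C_v$ contains $\ell(v)$ of the $T$-curves. Thus $N$ is a good cone of dimension $\ell(w)-\ell(v)$ with $|S(w,v)|-\ell(v)$ $T$-curves. Lemma 6 now proves the statement. ∎

## 6. Two by-products

**Arbitrary characteristic.** For semisimple $G$, facts (F1)–(F3) and §§3–4 hold verbatim over any algebraically closed field. This proves (b) directly in every characteristic. In [K1, Remarks 8.10] this is deduced from a theorem of Polo on tangent spaces.

**The exact character formula.** Suppose one grants that Schubert varieties are normal [K2, Chapter VIII]. In the proof of Proposition 3, $R[z]$ is then normal, hence so is $R$, and $M=R$ in Lemma 2. So (2) becomes exact:
$$h(ws,v)=\frac{h(w,v)+h(w,vs)}{1-e^{v\alpha}}.$$
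This is the recursion defining Kumar's $*b_{w^{-1},v^{-1}}$. We recover his formula $\operatorname{ch}(\operatorname{gr}\mathcal O_{p_v,X_w})=*b_{w^{-1},v^{-1}}$ [K1, Theorems 2.2 and 8.6(a)].
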